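\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ba}{\mathbb{B}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\iv}[2]{\langle #1,#2\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Undecidability of minimal cellular resolutions]
{The Existence of a Minimal Cellular Resolution is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no algorithm decides whether the minimal free resolution of a monomial ideal is supported on a CW
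complex. This holds over every field, and already in a fixed number of variables. For ideals with linear quotients
a supporting CW complex always exists. We show that no algorithm decides whether it can be chosen to be regular.
\end{abstract}

\maketitle

\section{Introduction}

\noindent We start with an informal account of the question and of our answer. Precise statements are in
Section~\ref{s5}. Our general references are Hatcher~\cite{Ha} for algebraic topology, Hudson~\cite{Hu} for PL
topology, and Miller and Sturmfels~\cite{MS} for monomial ideals.

Bayer, Peeva and Sturmfels~\cite{BPS} obtained free resolutions of monomial ideals from labelled simplicial
complexes. Regular cell complexes were admitted in~\cite{BS}, and arbitrary CW complexes by Batzies and
Welker~\cite{BW}. We call a resolution \emph{cellular} if it is supported on a CW complex, and we say so explicitly
when the complex is required to be regular. The basic question of the subject is which monomial ideals have a
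\emph{minimal} cellular resolution.

Many sufficient conditions are known. They cover generic ideals~\cite{BPS}, ideals in three
variables~\cite[Chapter 3]{MS}, ideals with at most five generators~\cite{FFGY,Ch}, complementary edge
ideals~\cite{Mo}, and all ideals with linear quotients~\cite[Proposition 4.3]{BW}. If an ideal with linear quotients
has a regular decomposition function in the sense of Herzog and Takayama~\cite{HT}, then the complex can be chosen
regular. This is a theorem of Goodarzi~\cite{Go}, found independently by Dochtermann and Mohammadi~\cite{DM}. In the
negative direction, an example of Reiner and Welker~\cite{RW} shows that linear quotients alone do not guarantee a
regular complex, and Velasco~\cite{V} found ideals with no minimal cellular resolution at all. Clark and
Tchernev~\cite{CT} showed that a homological substitute for a regular complex always exists. What has been missing is
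a criterion. Clark~\cite[Section 6]{Cl} records as open the problem of determining whether a given monomial ideal has
a minimal cellular resolution; see also~\cite{FFGY}.

We prove that there is no effective criterion. \emph{There is an integer $N$ such that, over any field, no algorithm
decides whether a monomial ideal in $N$ variables has a minimal cellular resolution} (Theorem~\ref{main1}). The gap
between the theorem of Goodarzi and the example of Reiner and Welker cannot be closed effectively either: \emph{no
algorithm decides whether the minimal resolution of an ideal with linear quotients is supported on a regular cell
complex} (Theorem~\ref{main2}).

As in Velasco's work, the starting point is that a cell can only kill a homology class that is represented by a
sphere. Combined with Novikov's theorem on homology spheres, this quickly gives undecidability for ideals with a
linear resolution in an unbounded number of variables (Theorem~\ref{main3}). That argument gives neither of the two
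results above. In $N$ variables there are only finitely many Koszul simplicial complexes, so an undecidable property
cannot be stored in one of them. We spread a word in a fixed group over a long chain of multidegrees instead. The
cells in these multidegrees can be attached consistently if and only if the word is trivial. For ideals with linear
quotients, all the required classes are spherical. There we use regularity to force the boundary of one cell into a
subcomplex in which its class need not be spherical.

\section{Labelled Complexes and Cellular Resolutions}\label{s2}

\noindent Let $K$ be a field and let $I$ be a monomial ideal in a polynomial ring $S$ over $K$. Homology has
coefficients in $K$ unless we say otherwise. Acyclic spaces are non-empty. We write $\Sp^d$ and $\Ba^d$ for the sphere
and the ball of dimension $d$.

\begin{dfn}
A \emph{labelled complex} is a finite CW complex $X$ with a monomial $m(e)$ assigned to each cell $e$, such that for
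every monomial $b$ the cells whose label divides $b$ form a subcomplex $X_{\leq b}$. We write $X_{<b}$ for the
subcomplex of cells whose label properly divides $b$. The free $S$-module on the cells of $X$ has the differential
$$\partial e=\sum_{e'}[e:e']\,\frac{m(e)}{m(e')}\,e',$$
where $[e:e']$ is the incidence number. We say that $X$ \emph{supports a resolution of $I$} if this complex,
augmented by sending each vertex to its label, is a free resolution of $I$.
\end{dfn}

\begin{rem}\label{facts}
Taking multigraded components gives the following standard facts; see \cite{BS,BW}.
\begin{enumerate}
\item[(i)] $X$ supports a resolution of $I$ if and only if $X_{\leq b}$ is acyclic for $b\in I$ and empty for
$b\notin I$. It suffices to check this for the divisors of one common multiple of all labels and all minimal
generators of $I$.
\item[(ii)] The resolution is minimal if and only if $[e:e']=0$ in $K$ whenever $m(e)=m(e')$. In that case, for
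$b\in I$ and $i\geq 1$, the $(i+1)$-cells with label $b$ form a basis of $H_{i+1}(X_{\leq b},X_{<b})$. Hence their
attaching maps represent a basis of $H_i(X_{<b})$.
\end{enumerate}
\end{rem}

The ideal $I$ has \emph{linear quotients} if its minimal generators have an \emph{admissible order}
$u_1,u_2,\ldots$, which means that each ideal $(u_1,\ldots,u_{j-1}):u_j$ is generated by a set $\mathfrak q(u_j)$ of
variables. Suppose that the $u_j$ all have the same degree. By \cite[Lemma 1.5]{HT}, the minimal resolution of $I$ then
has in homological degree $i$ a basis with multidegrees
\begin{equation}\label{basis}
u_j\prod_{x\in\alpha}x,\qquad \alpha\subseteq\mathfrak q(u_j),\quad |\alpha|=i,
\end{equation}
one element for each pair $(j,\alpha)$.

A finite set $\cD$ of monomials is \emph{closed} if it contains all divisors of its members. For such a set put
$X_\cD=\bigcup_{b\in\cD}X_{\leq b}$. The following form of the carrier lemma compares an unknown cellular resolution
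with a known space.

\begin{lem}\label{compare}
Let $X$ support a resolution of $I$, and let $\cD$ be closed. Let $Z$ be a labelled complex such that, for $b\in\cD$,
the complex $Z_{\leq b}$ is contractible if $b\in I$ and empty otherwise. Then there is a continuous map
$\varphi:X_\cD\to Z_\cD$ which, for every closed $\cE\subseteq\cD$, restricts to a homology isomorphism
$X_\cE\to Z_\cE$.
\end{lem}

\begin{proof}
We define $\varphi$ by induction on the dimension, so that every cell $e$ is mapped into $Z_{\leq m(e)}$. This is
possible because $m(e)\in I$, so the boundary of $e$ has already been mapped into the contractible space
$Z_{\leq m(e)}$. If $\cE$ has at most one maximal element, then $X_\cE$ and $Z_\cE$ are both acyclic or both empty.
Otherwise $\cE=\cE'\cup\cE''$ for two smaller closed sets. The assignments $\cE\mapsto X_\cE$ and $\cE\mapsto Z_\cE$
preserve unions and intersections. So the claim follows by induction on $|\cE|$ from the Mayer--Vietoris sequence and
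the five lemma.
\end{proof}

\section{Loops in an Acyclic Complex and Their Associated Monomial Ideals}\label{s3}

\noindent In this section $Y$ is a fixed finite simplicial complex with the integral homology of a point, $y_0$ is a
vertex of $Y$, and $G=\pi_1(Y,y_0)$. We associate a monomial ideal to every edge loop in $Y$. The polynomial ring will
not depend on the loop.

Triangulate $\Sp^2$ as the suspension of a $3$-cycle $\Sp^1$, with hemispheres $D_+$ and $D_-$. Let $Q$ be the
barycentric subdivision of the product cell complex $Y\times\Sp^2$. A subcomplex $A$ of the product becomes an induced
subcomplex of $Q$. Thus $A$ meets each simplex of $Q$ in a face, possibly the empty one.

Our variables are $s$, $t$, and one variable $x_\tau$ for each non-empty simplex $\tau$ of $Q$. Put
$\xx=\prod_\tau x_\tau$. As for the nearly Scarf ideals of~\cite{PV,V}, we assign to a non-empty simplex $\sigma$ the
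monomial
$$m_\sigma=\prod_{\tau\not\supseteq\sigma}x_\tau .$$
These monomials are different from $1$ and from $\xx$, and $m_\sigma$ divides $m_{\sigma'}$ if and only if
$\sigma\subseteq\sigma'$. For a proper divisor $c$ of $\xx$, let $\tau_c$ be the intersection of the simplices $\tau$
with $x_\tau\nmid c$. Then
\begin{equation}\label{tauc}
m_\sigma\mid c\iff \sigma\subseteq\tau_c .
\end{equation}

\begin{cons}\label{consw}
Let $w=(y_0,y_1,\ldots,y_p)$, with $y_p=y_0$, be an edge loop in $Y$. Put $L=2p+2$.
\begin{enumerate}
\item[(i)] For a vertex or a closed edge $\eta$ of $Y$, let
$$A(\eta)=(y_0\times D_+)\cup(Y\times\Sp^1)\cup(\eta\times D_-)\subseteq Q .$$
Put $A_0=A_L=y_0\times\Sp^2$, $A_{2i+1}=A(y_i)$ for $0\leq i\leq p$, and $A_{2i}=A(y_{i-1}y_i)$ for $1\leq i\leq p$.
So the lower hemisphere travels along $w$ while the upper one stays in place. One of $A_j$ and $A_{j+1}$ contains the
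other, and we denote the larger one by $B_j$.
\item[(ii)] For $0\leq l,r\leq L$ put $\iv lr=s^rt^{L-l}$. Note that $\iv{l'}{r'}$ divides $\iv lr$ if and only if
$l\leq l'$ and $r'\leq r$. Define $I_w$ to be the ideal generated by the monomials
$$m_v\iv jj\quad(0\leq j\leq L,\ v\text{ a vertex of }A_j)$$
and the monomials $\iv{j-1}{j+1}$ with $0<j<L$.
\item[(iii)] Let $T\subseteq Q\times[0,L]$ be the labelled complex with the cells $\sigma\times\{j\}$ for
$\sigma\in A_j$, labelled $m_\sigma\iv jj$, and the cells $\sigma\times[j,j+1]$ for $\sigma\in A_j\cap A_{j+1}$,
labelled $m_\sigma\iv j{j+1}$.
\end{enumerate}
\end{cons}

Let $\cD$ be the closed set of all monomials $c\iv lr$ such that $c$ is a proper divisor of $\xx$ and $r-l\leq 1$.

\begin{lem}\label{telescope}
The following hold.
\begin{enumerate}
\item[(i)] The projection $A_j\to\Sp^2$ is an isomorphism on integral homology. Hence so are the inclusions of $A_j$
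and $A_{j+1}$ in $B_j$.
\item[(ii)] The projection to $Q$ restricts to homotopy equivalences $T_{\leq\xx\iv jj}\to A_j$ and
$T_{\leq\xx\iv j{j+1}}\to B_j$.
\item[(iii)] For $b\in\cD$, the complex $T_{\leq b}$ is contractible if $b\in I_w$ and empty otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
The map $Y\times\Sp^1\to\Sp^1$ is an integral homology isomorphism by the assumption on $Y$. By excision, so is
$(A(\eta),Y\times\Sp^1)\to(\Sp^2,\Sp^1)$. This gives (i). The first complex in (ii) is a copy of $A_j$. The second is
the mapping cylinder of $A_j\cap A_{j+1}\hookrightarrow B_j$.

For (iii), let $b=c\iv lr\in\cD$. No generator $\iv{j-1}{j+1}$ divides $b$, and the other generators are the labels of
the vertices of $T$. So $b\in I_w$ if and only if $T_{\leq b}$ is non-empty. In that case $r=l$ or $r=l+1$. By
\eqref{tauc}, $T_{\leq b}$ is then the simplex $\tau_c\cap A_l$, or the mapping cylinder of the inclusion of a
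possibly empty face in the simplex $\tau_c\cap B_l$.
\end{proof}

\begin{prop}\label{yes}
If $w$ is null-homotopic, then there is a labelled complex that supports the minimal free resolution of $I_w$ over
every field.
\end{prop}

\begin{proof}
We add cells to $T$ in three steps. The letter $X$ denotes the complex built so far.

\emph{Step 1: the labels $\xx\iv jj$ and $\xx\iv j{j+1}$.} Regard $D_+\cup(\Sp^1\times[0,1])\cup D_-$ as
$\partial\Ba^3$. A path $\gamma:[0,1]\to Y$ starting at $y_0$ defines a map $g_\gamma:\partial\Ba^3\to Y\times\Sp^2$,
given on the three pieces by
$$q\mapsto(y_0,q),\qquad (q,a)\mapsto(\gamma(a),q),\qquad q\mapsto(\gamma(1),q).$$
It depends continuously on $\gamma$, and its projection to $\Sp^2$ has degree $\pm1$. We define
$g_j:\partial\Ba^3\to A_j$ to be $g_\gamma$, where $\gamma$ is constant for $j=0$ and $j=L$, and $\gamma$ is the path
$(y_0,\ldots,y_i)$ for $j\in\{2i+1,2i+2\}$ with $j<L$. The maps $g_j$ and $g_{j+1}$ are homotopic in $B_j$. For
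$j<L-1$ they are either equal, or they differ by extending $\gamma$ along the edge $\eta$ with $B_j=A(\eta)$. For
$j=L-1$ we use a null-homotopy of $w$ that fixes the end points.

Replace each $g_j$ by a homotopic cellular map into $A_j\times\{j\}$. Attach along it a $3$-cell $e_j$ with label
$\xx\iv jj$. By Lemma~\ref{telescope}(ii) there is a cellular homotopy from $g_j$ to $g_{j+1}$ in
$T_{\leq\xx\iv j{j+1}}$. Attach a $4$-cell $f_j=\Ba^3\times[0,1]$ with label $\xx\iv j{j+1}$, using this homotopy on
$\partial\Ba^3\times[0,1]$ and the characteristic maps of $e_j$ and $e_{j+1}$ on the two ends.

By Lemma~\ref{telescope}, both $T_{\leq\xx\iv jj}\cup e_j$ and $T_{\leq\xx\iv j{j+1}}\cup e_j$ are acyclic over
$\mathbb Z$. Since $[f_j:e_{j+1}]=\pm1$, so is $X_{\leq\xx\iv j{j+1}}$. If $l>r$, then $c\iv lr\notin I_w$ and no label
divides $c\iv lr$. Together with Lemma~\ref{telescope}(iii), this gives the condition of Remark~\ref{facts}(i) for all
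$c\iv lr$ with $c\mid\xx$ and $r-l\leq1$. The remaining monomials $c\iv lr$ have $r-l\geq2$ and belong to $I_w$. All
further cells will have labels of this kind.

\emph{Step 2: the labels $\iv lr$.} Add a disjoint path whose vertices are labelled $\iv{j-1}{j+1}$ for $0<j<L$ and
whose edges are labelled $\iv{j-1}{j+2}$ for $0<j<L-1$. For $r-l\geq2$ the complex $X_{\leq\iv lr}$ is now a non-empty
path.

\emph{Step 3: the other labels.} We go through the monomials $b=c\iv lr$ with $1\neq c\mid\xx$ and $r-l\geq2$ in order
of increasing degree. For each of them we make $X_{\leq b}$ contractible by attaching cells with label $b$, all of the
same positive dimension. This is possible if $X_{<b}$ is contractible or has the homotopy type of a wedge of spheres of
one dimension, since we can then fill each sphere by a cell. We show that this is always the case.

Fix $c$. For $l'\leq r'$ let $X'(l',r')$ be the union of the complexes $X_{\leq c'\iv{l'}{r'}}$ over the proper
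divisors $c'$ of $c$. Let
$$E(l',r')=X_{\leq c\iv{l'}{r'}}/X'(l',r'),$$
where collapsing the empty set means adding a disjoint base point. We need two observations.
\begin{enumerate}
\item[(a)] Let $l\leq l'$, $r'\leq r$ and $r'-l'\geq2$. By Step 2 and induction, $X'(l',r')$ is a union of contractible
subcomplexes all of whose intersections are contractible. So it is contractible. If $(l',r')\neq(l,r)$, then
$X_{\leq c\iv{l'}{r'}}$ is contractible as well, and hence so is $E(l',r')$.
\item[(b)] If $c$ is neither $\xx$ nor some $m_\sigma$, then all $E(j,j)$ and $E(j,j+1)$ are points. Otherwise put
$k=3$ or $k=\dim\sigma$, respectively. Each $E(j,j)$ is then a point or a $k$-sphere. If $E(j,j)$ and $E(j+1,j+1)$ are
both spheres, then $E(j,j+1)=(\Ba^k\times[0,1])/(\partial\Ba^k\times[0,1])$, with these spheres as its ends. If exactly
one is a sphere, then $E(j,j+1)$ equals that sphere. If neither is, then $E(j,j+1)$ is a point.
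\end{enumerate}
By (a), the complex $X_{<b}$ is homotopy equivalent to
$$X_{<b}/X'(l,r)=E(l,r-1)\cup E(l+1,r),$$
and the two pieces intersect in $E=E(l+1,r-1)$. Suppose that $r-l=2$. If $E$ is a sphere, then by (b) both pieces
deformation retract onto it. If $E$ is a point, then the union is homotopy equivalent to a wedge of at most two
$k$-spheres. Now suppose that $r-l\geq3$. Both pieces are contractible by (a), so the union is homotopy equivalent to
the suspension of $E$. By (a) and (b), $E$ is contractible or homotopy equivalent to $\Sp^k$. This completes Step 3.

The final complex satisfies Remark~\ref{facts}(i) over every field. Cells with the same label have the same dimension,
so the resolution is minimal.
\end{proof}

For the converse we have no control over the attaching maps, and the complexes $X_{\leq b}$ are only known to be
acyclic over $K$. The following hypothesis on the group ring makes up for this.

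\begin{prop}\label{no}
Assume that $KG$ has no zero divisors. If $I_w$ has a minimal cellular resolution over $K$, then $w$ is
null-homotopic.
\end{prop}

\begin{proof}
Let $X$ support the minimal resolution.

\emph{Step 1: cells that must be present.} Put
$$U_j=X_\cD\cap X_{\leq\xx\iv jj},\qquad V_j=X_\cD\cap X_{\leq\xx\iv j{j+1}}.$$
Apply Lemma~\ref{compare} with $Z=T$ and compose with the projection to $Q$. By Lemma~\ref{telescope} we obtain one map
$\psi:X_\cD\to Q$ that restricts to homology isomorphisms $U_j\to A_j$ and $V_j\to B_j$ for all $j$. In particular
$U_j$ and $V_j$ have the homology of $\Sp^2$, and the inclusions of $U_j$ and $U_{j+1}$ in $V_j$ are homology
isomorphisms.

No cell has a label $c\iv lr$ with $l>r$, so $X_{<\xx\iv jj}=U_j$. By minimality, exactly one cell $e_j$ has the label
$\xx\iv jj$. It has dimension $3$, and its attaching map generates $H_2(U_j)$. It follows that
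$$W_j:=X_{<\xx\iv j{j+1}}=V_j\cup e_j\cup e_{j+1}.$$
In the exact sequence
$$0\to H_3(W_j)\to Ke_j\oplus Ke_{j+1}\to H_2(V_j)\cong K,$$
both $e_j$ and $e_{j+1}$ have non-zero image. So $H_3(W_j)$ is spanned by one class, in which both cells have non-zero
coefficient. By Remark~\ref{facts}(ii), a generator of $H_3(W_j)$ is represented by a map $h_j:\Sp^3\to W_j$.

\emph{Step 2: a relation over the group ring.} Let $\wt Y$ be the universal cover of $Y$, with $G$ acting on the left.
For $A\subseteq Q$ let $\wt A$ be the full preimage of $A$ in $\wt Y\times\Sp^2$. For each $j$, compose the attaching
map of $e_j$ with $\psi$ and choose a lift $\Sp^2\to\wt A_j$. Let $\rho_j\in H_2(\wt A_j)$ be its class. It is
non-zero, because it projects to a generator of $H_2(A_j)$.

Let $\wt V_j\to V_j$ be the pullback of the covering $\wt B_j\to B_j$ along $\psi$. Our choices determine lifts to
$\wt V_j$ of the attaching maps of $e_j$ and $e_{j+1}$. Attach $3$-cells $\tilde e_j$ and $\tilde e_{j+1}$ along these
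lifts, together with all their $G$-translates. The result is a covering $\wt W_j\to W_j$, and $H_3(\wt W_j,\wt V_j)$ is
the free $KG$-module on $\tilde e_j$ and $\tilde e_{j+1}$.

The map $h_j$ lifts to $\wt W_j$. The class of a lift has image $\alpha_j\tilde e_j+\beta_j\tilde e_{j+1}$ in
$H_3(\wt W_j,\wt V_j)$, for some $\alpha_j,\beta_j\in KG$. The augmentations of $\alpha_j$ and $\beta_j$ are the
coefficients of $e_j$ and $e_{j+1}$ in the class of $h_j$. Hence $\beta_j\neq0$. The relative class comes from
$H_3(\wt W_j)$, so its boundary in $H_2(\wt V_j)$ vanishes. Mapping to $\wt B_j$, we get
\begin{equation}\label{relation}
\alpha_j\rho_j+\beta_j\rho_{j+1}=0\quad\text{in }H_2(\wt B_j),\qquad\beta_j\neq0 .
\end{equation}

\emph{Step 3: following the relation around the loop.} Lift $w$ to an edge path $(\tilde y_0,\ldots,\tilde y_p)$ in
$\wt Y$. Then $\tilde y_p=g\tilde y_0$ for some $g\in G$, and we must show that $g=1$. Give $D_+$ and $D_-$ the
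orientation of $\Sp^2$.

Let $0<j<L$, so that $A_j=A(\eta)$, and let $\tilde\eta$ be the corresponding vertex or edge of the lifted path. By
excision, $H_2(\wt A_j,\wt Y\times\Sp^1)$ is the free $KG$-module on $[\tilde y_0\times D_+]$ and
$[\tilde y\times D_-]$, where $\tilde y$ is a vertex of $\tilde\eta$. The second class does not depend on the choice of
$\tilde y$. Sending the first class to $1$ and the second to $-1$ defines a $KG$-linear map
$$\lambda_j:H_2(\wt A_j)\to H_2(\wt A_j,\wt Y\times\Sp^1)\to KG .$$
Define $\lambda_0$ and $\lambda_L$ by composing $\lambda_1$ and $\lambda_{L-1}$ with the maps induced by
$A_0\subseteq A_1$ and $A_L\subseteq A_{L-1}$. For every $j$, the maps $\lambda_j$ and $\lambda_{j+1}$ commute with the
inclusion between $\wt A_j$ and $\wt A_{j+1}$. So \eqref{relation} gives
$$\alpha_j\lambda_j(\rho_j)+\beta_j\lambda_{j+1}(\rho_{j+1})=0 .$$
Since $KG$ has no zero divisors, $\lambda_j(\rho_j)=0$ implies $\lambda_{j+1}(\rho_{j+1})=0$.

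The module $H_2(\wt A_0)=H_2(\wt A_L)$ is free on $\zeta=[\tilde y_0\times\Sp^2]$. We have
$$\lambda_0(\zeta)=0,\qquad\lambda_L(\zeta)=1-g^{-1},$$
the latter because $[\tilde y_0\times D_-]=g^{-1}[\tilde y_p\times D_-]$. Thus $\lambda_0(\rho_0)=0$, and by induction
$\lambda_L(\rho_L)=0$. Write $\rho_L=a\zeta$ with $0\neq a\in KG$. Then $a(1-g^{-1})=0$, and therefore $g=1$.
\end{proof}

\section{Homology Spheres and Their Associated Ideals with Linear Quotients}\label{s4}

\noindent In this section $M_0$ is a closed combinatorial manifold of dimension $d\geq2$ with the integral homology of
$\Sp^d$. Let $M$ be its second barycentric subdivision, with vertex set $V$. Our variables are now $z$ and $x_v$ for
$v\in V$. We write $x^\tau=\prod_{v\in\tau}x_v$ for $\tau\subseteq V$.

\begin{cons}\label{consM}
The subcomplexes of $M$ that subdivide the $d$-faces of $M_0$ are called \emph{chambers}. Those that subdivide the
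$(d-1)$-faces are called \emph{walls}.
\begin{enumerate}
\item[(i)] Choose a rooted spanning tree in the graph whose nodes are the chambers and whose edges are the walls.
\item[(ii)] In each wall of the tree choose a $(d-1)$-simplex of $M$ that contains the barycentre of the wall, and call
it a \emph{door}. A door is disjoint from the boundary of its wall.
\item[(iii)] Let $\Omega$ be the union of all walls. Let $\Sigma$ be the simplicial complex obtained from $\Omega$ by
deleting the doors and keeping their proper faces. The empty set is a face of $\Sigma$.
\item[(iv)] Put $u_\sigma=x^{V\setminus\sigma}z^{|\sigma|}$, and define
\begin{align*}
I_M&=(u_\sigma\mid \sigma\in\Sigma\text{ or $\sigma$ is a facet of }M),\\
J_M&=(x^{V\setminus\sigma}\mid\sigma\text{ is a facet of }M).
\end{align*}
\end{enumerate}
\end{cons}

The ideal $J_M$ is the Alexander dual of the Stanley--Reisner ideal of $M$. It has a linear resolution over every
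field, by the theorems of Reisner and of Eagon and Reiner \cite[Chapter 5]{MS}. The ideal $I_M$ is a variant of the
face ideals of Herzog and Hibi~\cite{HH}. It is generated in degree $|V|$, and setting $z=1$ turns it into $J_M$.

\begin{lem}\label{lq}
The ideal $I_M$ has linear quotients and projective dimension $d+1$. The last module in its minimal resolution has
rank one and is generated in multidegree $x^Vz^{d+1}$.
\end{lem}

\begin{proof}
Let $C$ be a chamber and let $F$ be one of its facets. We claim that the facets of $C$ have an order
$F_1,\ldots,F_k=F$ such that
\begin{equation}\label{shell}
F_i\cap(\partial C\cup F_1\cup\cdots\cup F_{i-1})
\end{equation}
is a non-empty union of $(d-1)$-faces of $F_i$, and equals $\partial F_i$ exactly when $i=k$. Let $v$ be a new vertex.
The sphere $C\cup(v*\partial C)$ arises from the boundary of a simplex by stellar subdivisions, so it is the boundary
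complex of a polytope. Take a small generic perturbation of a line through $v$ and a relative interior point of $F$. The
associated Bruggesser--Mani shelling \cite[Section 8.2]{Z} starts with the facets containing $v$ and ends with $F$. In a
shelling of a sphere, only the last facet is attached along its whole boundary. This proves the claim.

List the faces of $\Sigma$ by increasing cardinality. Then list the facets of $M$ chamber by chamber, with every chamber
after its children in the tree. Within a chamber use an order as above, in which $F_k$ contains the door to the parent
if there is a parent.

If $\sigma'$ precedes $\sigma$, then $|\sigma'|\leq|\sigma|$, so $(u_{\sigma'}):u_\sigma=(x^{\sigma\setminus\sigma'})$.
We must therefore show that each $\sigma\neq\emptyset$ meets the complex generated by its predecessors in a complex
generated by faces of cardinality $|\sigma|-1$. The number of these faces is then $|\mathfrak q(u_\sigma)|$. For
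$\sigma\in\Sigma$ the intersection is $\partial\sigma$, and $|\mathfrak q(u_\sigma)|=|\sigma|\leq d$. When a chamber
$C$ is reached, the part of it already present is $\partial C$ without the door to the parent. So for $i<k$ the
intersection for $F_i$ is \eqref{shell}. For $F_k$ it is generated by the $d$ faces of codimension one other than that
door, unless $C$ is the root, in which case it is $\partial F_k$.

Thus the order is admissible. The last facet $F$ has $\mathfrak q(u_F)=\{x_v\mid v\in F\}$, and all other sets
$\mathfrak q(u_\sigma)$ have at most $d$ elements. Now apply \eqref{basis}.
\end{proof}

We recall the dual cells of $M$; see \cite[Chapter I]{Hu}. For faces $\emptyset\neq\tau\subseteq\sigma$ of $M$, let
$[\tau,\sigma]$ be the subcomplex of the barycentric subdivision of $M$ formed by the chains between $\tau$ and
$\sigma$. It is a cube of dimension $|\sigma|-|\tau|$ whose faces correspond to the subintervals. These cubes subdivide
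$M$. The dual cell $D(\tau)=\bigcup_\sigma[\tau,\sigma]$ is a ball of dimension $d+1-|\tau|$ with boundary
$\bigcup_{\tau'\supsetneq\tau}D(\tau')$. If $\tau$ lies in a chamber $C$, then $D(\tau)\cap C$ is the dual cell of
$\tau$ in the combinatorial ball $C$. It is a ball of the same dimension, with boundary
\begin{equation}\label{dualbd}
(\partial D(\tau)\cap C)\cup(D(\tau)\cap\partial C).
\end{equation}
Let $M^*$ be the regular cell complex formed by the dual cells, with $D(\tau)$ labelled $x^{V\setminus\tau}$. For
$\emptyset\neq\tau\subseteq V$, the subcomplex $M^*_{\leq x^{V\setminus\tau}}$ is $D(\tau)$ if $\tau\in M$ and is empty
otherwise.

\begin{prop}\label{sphere}
If $M$ is homeomorphic to $\Sp^d$, then the minimal free resolutions of $J_M$ and of $I_M$ are supported on regular cell
complexes, over every field.
\end{prop}

\begin{proof}
Let $D(\emptyset)$ be a $(d+1)$-ball whose boundary is identified with $M$. Attach it to $M^*$ with the label $x^V$. By
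Remark~\ref{facts}, the resulting regular complex supports the minimal resolution of $J_M$.

We turn to $I_M$. Call a face of $M$ \emph{ordinary} if it is not contained in a door. A face that contains an ordinary
face is ordinary. Consider the following balls:
\begin{enumerate}
\item[(a)] $D(\tau)$, for $\tau$ not ordinary, including $\tau=\emptyset$;
\item[(b)] $D(\tau)\cap C$, for $\tau$ ordinary and $C$ a chamber containing $\tau$;
\item[(c)] $[\tau,\sigma]$, for $\tau$ ordinary and $\tau\subseteq\sigma\in\Sigma$.
\end{enumerate}
If $\tau$ is ordinary, then a face $\sigma\supseteq\tau$ either belongs to $\Sigma$, or lies in no wall and hence in
exactly one chamber. So the interiors of the balls (b) and (c) for this $\tau$ partition the interior of $D(\tau)$. By
\eqref{dualbd} and the description of $\partial D(\tau)$, the boundary of each ball in the list is a union of balls of
smaller dimension in the list. Hence the list is a regular cell decomposition of $D(\emptyset)$.

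Let $R$ be the subcomplex of the cube $[0,1]^V$ with one face $[\tau,\sigma]$ for each pair
$\tau\subseteq\sigma\in\Sigma$, where now $\tau$ may be empty. The vertices of this face are the indicator vectors of
the sets between $\tau$ and $\sigma$. The faces with $\tau$ ordinary form a subcomplex, which is isomorphic to the
subcomplex (c). Let $X$ be the regular cell complex obtained by gluing $R$ to $D(\emptyset)$ along this subcomplex only.

Label the cells (a) and (b) by $x^{V\setminus\tau}z^{d+1}$, and the cubes of $R$ by $x^{V\setminus\tau}z^{|\sigma|}$.
Then $X$ is a labelled complex, and the labels of its vertices are the generators of $I_M$. The label of every $i$-cell
has degree $|V|+i$. So it only remains to show that $X_{\leq b}$ is acyclic or empty for $b=x^{V\setminus\tau}z^i$,
where $\tau\subseteq V$ and $0\leq i\leq d+1$.

If $\tau\notin M$, then $X_{\leq b}$ is empty, so let $\tau\in M$. The complex $R_{\leq b}$ is the union of the cubes
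$[\tau,\sigma]$ with $|\sigma|\leq i$. It is star-shaped or empty. For $i\leq d$ we have $X_{\leq b}=R_{\leq b}$. For
$i=d+1$ we have $X_{\leq b}=D(\tau)\cup R_{\leq b}$, and this equals $D(\tau)$ if $\tau\notin\Sigma$ or if $\tau$ is
ordinary.

In the remaining case $\tau$ is a proper face of a door, and it suffices to show that $D(\tau)\cap R_{\leq b}$ is
acyclic. This intersection is triangulated by the order complex of the poset of ordinary faces of $\Omega$ that contain
$\tau$. It is therefore homotopy equivalent to the complement, in the link of $\tau$ in $\Omega$, of the closed
simplices $\delta\setminus\tau$, where $\delta$ runs over the doors containing $\tau$.

If $\tau\neq\emptyset$, then $\tau$ lies in the interior of a single wall. The link is a sphere, and we remove one
closed facet from it. The complement is acyclic \cite[Proposition 2B.1]{Ha}. If $\tau=\emptyset$, we get $\Omega$
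without the closed doors. By radial projection in each wall of the tree, this space deformation retracts onto the complex
$\Omega_0$ obtained from the $(d-1)$-skeleton of $M_0$ by deleting the open walls of the tree. The complex $M_0$ without
its open root facet is acyclic, and it collapses along the tree onto $\Omega_0$. So $\Omega_0$ is acyclic.
\end{proof}

\begin{prop}\label{nonsphere}
Assume that $\pi_1(M)$ is infinite. Then, over every field,
\begin{enumerate}
\item[(i)] $J_M$ has no minimal cellular resolution;
\item[(ii)] no regular cell complex supports the minimal resolution of $I_M$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X$ support a resolution of $J_M$, not necessarily minimal, and put $U=X_{<x^V}$. Apply Lemma~\ref{compare} to
$Z=M^*$ and the set of proper divisors of $x^V$. We get a homology isomorphism $U\to M$. Every map $\Sp^d\to M$ lifts to
the universal cover of $M$. This is a non-compact connected $d$-manifold, so its $d$-th homology vanishes. Hence
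\begin{equation}\label{aspherical}
H_d(U)\cong K,\text{ and every map $\Sp^d\to U$ is zero on $H_d$.}
\end{equation}
By Remark~\ref{facts}(ii), the resolution is not minimal. This proves (i).

Now suppose that a regular complex $X$ supports the minimal resolution of $I_M$. All its labels divide $x^Vz^{d+1}$, the
least common multiple of the generators. By Lemma~\ref{lq}, $X$ has dimension $d+1$ and a single $(d+1)$-cell $e$, whose
label is $x^Vz^{d+1}$. Set $z=1$ in all labels. For a monomial $b$ in the $x_v$, the new complex $X_{\leq b}$ is the old
complex $X_{\leq bz^{d+1}}$. So $X$ now supports a resolution of $J_M$, and \eqref{aspherical} holds for $U=X_{<x^V}$.

The complex $U$ does not contain $e$. So it has dimension at most $d$, and $H_d(U)$ is its space of cellular
$d$-cycles. Since $X$ is acyclic, a non-zero $d$-cycle of $U$ is a non-zero multiple of $\partial e$. By regularity, the
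boundary of $e$ is a subcomplex homeomorphic to $\Sp^d$. It is the union of its closed $d$-cells, and each of these has
coefficient $\pm1$ in $\partial e$. Therefore this sphere lies in $U$ and represents a non-zero class in $H_d(U)$. This
contradicts \eqref{aspherical}.
\end{proof}

\section{Main Results}\label{s5}

\noindent We need one source of undecidability for each of the two constructions. The first lemma adapts a device of
Mihailova and Miller; see \cite{Mi} and \cite[Chapter IV]{LS}. Orderable groups with unsolvable word problem were
constructed by Bludov and Glass~\cite{BG}, but we also need the homology to vanish.

\begin{lem}\label{group}
There is a finite simplicial complex $Y$ with the integral homology of a point such that $G=\pi_1(Y)$ has unsolvable
word problem, and such that for every field $K$ the ring $KG$ has no zero divisors.
\end{lem}

\begin{proof}
Homology is integral in this proof. We use two standard facts about left-orderable groups~\cite{CR}. The class of these
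groups is closed under extensions and free products, and their group rings over fields have no zero divisors.

Let $P$ be the fundamental group of the Brieskorn homology $3$-sphere of type $(2,3,7)$. It is finitely presented, and
$H_1(P)=H_2(P)=0$. It is left-orderable~\cite{Be}. It maps onto the hyperbolic $(2,3,7)$ triangle group, so it contains
free groups of every finite rank.

By the Novikov--Boone theorem, some finitely presented group $\Gamma=\langle a_1,\ldots,a_n\mid\mathcal R\rangle$ has
unsolvable word problem. Embed the free group $F$ on the $a_i$ in $P$. Let $\Lambda\subseteq P\times P$ be generated by
the pairs $(a_i,a_i)$ and the pairs $(1,r)$ with $r\in\mathcal R$. Then $\Lambda$ consists of those pairs in $F\times F$
whose entries have the same image in $\Gamma$. Let $P'$ be another copy of $P$, and put
$$G=(P\times P)*_\Lambda(\Lambda\times P').$$
This group arises from $(P\times P)*P'$ by making the generators of $\Lambda$ commute with those of $P'$. So it is
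finitely presented. Fix $1\neq h\in P'$. By the normal form theorem for amalgamated products, an element $(1,u)$ with
$u\in F$ commutes with $h$ if and only if it lies in $\Lambda$, that is, if and only if $u=1$ in $\Gamma$. Hence $G$ has
unsolvable word problem.

The same presentation shows that $G$ is the semidirect product of $P\times P$ with a normal subgroup that is a free
product of copies of $P'$, one for each coset in $(P\times P)/\Lambda$. So $G$ is left-orderable. By the K\"unneth
formula, for $i=1,2$ the group $H_i(P\times P)$ is zero and the map $H_i(\Lambda)\to H_i(\Lambda\times P')$ is an
isomorphism. The Mayer--Vietoris sequence gives $H_1(G)=H_2(G)=0$.

Let $Y_2$ be a finite presentation complex of $G$. The group $H_2(Y_2)$ is free of finite rank. Since $H_2(G)=0$, Hopf's
theorem shows that all its elements are represented by spheres. Attaching $3$-cells along a basis gives a finite acyclic
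complex with fundamental group $G$. It is homotopy equivalent to a finite simplicial complex
\cite[Theorem 2C.5]{Ha}.
\end{proof}

\begin{lem}\label{novikov}
There is a computable sequence of closed combinatorial $5$-manifolds with the integral homology of $\Sp^5$ with the
following properties. Each of them is homeomorphic to $\Sp^5$ or has infinite fundamental group, and no algorithm decides
which case occurs.
\end{lem}

\begin{proof}
By a theorem of S.~P.~Novikov, there is a computable sequence of closed combinatorial $5$-manifolds with the integral
homology of $\Sp^5$ such that no algorithm decides which of them are simply connected; see \cite[Section 10]{VKF} and
\cite{CL}. Replace each manifold by the double of the complement of an open facet. This is again a combinatorial homology
sphere, and the fundamental group $\pi$ is replaced by $\pi*\pi$, which is trivial or infinite. If it is trivial, the
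manifold is a homotopy sphere, and so it is homeomorphic to $\Sp^5$ by the generalized Poincar\'e theorem~\cite{N}.
\end{proof}

In the theorems below the field is fixed, and an ideal is given by the exponent vectors of its generators.

\begin{thm}\label{main1}
There is an integer $N$ such that, for every field $K$, no algorithm decides whether a monomial ideal in
$K[x_1,\ldots,x_N]$ has a minimal cellular resolution.
\end{thm}

\begin{proof}
Take $Y$ from Lemma~\ref{group}, and let $N$ be the number of variables used for $Y$ in Section~\ref{s3}. Fix edge loops
representing a finite generating set of $G$. From a word in these generators we compute an edge loop $w$, and then the
generators of $I_w$. By Propositions~\ref{yes} and~\ref{no}, the ideal $I_w$ has a minimal cellular resolution over $K$
if and only if the word is trivial in $G$.
\end{proof}

\begin{thm}\label{main2}
For every field $K$, no algorithm decides whether the minimal free resolution of a monomial ideal with linear quotients
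is supported on a regular cell complex. This remains true for ideals of projective dimension $6$ that are generated in
one degree.
\end{thm}

\begin{proof}
Apply Construction~\ref{consM}, which is effective, to the manifolds of Lemma~\ref{novikov}. By Lemma~\ref{lq} the
ideals $I_M$ belong to the stated class. By Propositions~\ref{sphere} and~\ref{nonsphere}(ii), a regular complex
supports the minimal resolution of $I_M$ if and only if $M$ is homeomorphic to $\Sp^5$.
\end{proof}

\begin{thm}\label{main3}
For every field $K$, no algorithm decides whether a square-free monomial ideal with a linear resolution has a minimal
cellular resolution.
\end{thm}

\begin{proof}
Argue in the same way with $J_M$, using Propositions~\ref{sphere} and~\ref{nonsphere}(i).
\end{proof}

By Theorem~\ref{main1}, every sufficient condition that can be checked by an algorithm misses infinitely many ideals in
$N$ variables that do have a minimal cellular resolution. This applies, for instance, to the existence of a Morse
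matching on the Taylor complex that yields the minimal resolution~\cite{BW,FFGY}. The theorem also excludes criteria that
depend only on which Koszul simplicial complexes $\{\tau\mid b/x^\tau\in I\}$ occur, as $b$ runs over all monomials.

\begin{cor}
There are two monomial ideals in $N$ variables with the same set of Koszul simplicial complexes, such that one has a
minimal cellular resolution over every field and the other has one over no field.
\end{cor}

\begin{proof}
For $Y$ as in Lemma~\ref{group}, every ideal $I_w$ is of one of these two kinds. Its set of Koszul simplicial complexes
is computable, and there are only finitely many sets of complexes on $N$ vertices. If this set determined the kind of
$I_w$, then a finite table would solve the word problem in $G$.
\end{proof}

\paragraph{\textbf{Open Problems.}} Our $N$ is very large, and we have not tried to estimate it. What is the smallest
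number of variables for which Theorem~\ref{main1} holds? The ideals in Theorem~\ref{main2} involve unboundedly many
variables, and the complexes of Proposition~\ref{yes} need not be regular. We do not know whether the existence of a
\emph{regular} complex supporting the minimal resolution is decidable in each fixed number of variables.

\end{document}
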